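# Uniform-in-temperature locality of Gibbs states without an expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari, Henheik, Lemm and Wessel proved that a class of weakly interacting quantum spin systems has exponential decay of correlations and local indistinguishability, uniformly in the temperature. Their proof uses a cluster expansion and a swapping trick. We give a short, self-contained proof that uses neither. The Gibbs variational principle bounds the energy of each site by a multiple of the temperature. The maximum modulus principle, applied to one coupling constant at a time, turns this bound into exponential decay. The method also gives prefactors linear in the support size, and proves the authors' conjecture that local perturbations perturb locally, uniformly in the temperature.

## 1. The theorem

Fix integers $D,R\ge1$ and $q\ge2$. Let $\Lambda\subset\mathbb Z^D$ be finite, with the $\ell^1$ distance $d$ and a copy of $\mathbb C^q$ at each site. Write $\mathcal A_X$ for the operators supported on $X\subset\Lambda$.

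A *bond* is a ball $\gamma=B_R(x)$ contained in $\Lambda$. Let $E$ be the set of bonds, and put $b=|B_R(0)|\ge3$. Each bond has $b$ sites and diameter at most $2R$. Each site lies in at most $b$ bonds.

The Hamiltonian is
$$
H_\Lambda=\sum_{x\in\Lambda}h_x+\sum_{\gamma\subset\Lambda}v_\gamma .
$$
Here $h_x\in\mathcal A_{\{x\}}$ and $v_\gamma\in\mathcal A_\gamma$ are self-adjoint. We assume that, for some unit vectors $\Omega_x\in\mathbb C^q$ and some $a>0$,
$$
h_x\ge0,\qquad h_x\Omega_x=0,\qquad \pm v_\gamma\le\frac ab\sum_{y\in\gamma}h_y. \tag{1}
$$
Write $\langle O\rangle_\Lambda=\operatorname{Tr}(Oe^{-\beta H_\Lambda})/\operatorname{Tr}e^{-\beta H_\Lambda}$.

**Theorem 1.** *Assume (1) and*
$$
\theta:=240\,a\,b^4\log q<1 .
$$
*For every $\beta\in(0,\infty)$, all nonempty $X,Y\subset\Lambda$, and all $A\in\mathcal A_X$, $B\in\mathcal A_Y$,*
$$
|\langle AB\rangle_\Lambda-\langle A\rangle_\Lambda\langle B\rangle_\Lambda|
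\le2\|A\|\|B\|\,e^{\min(|X|,|Y|)}\,\theta^{d(X,Y)/(2R)}. \tag{DoC}
$$
*If $X\cap Y=\emptyset$, then also*
$$
|\langle B\rangle_\Lambda-\langle B\rangle_{\Lambda\setminus X}|
\le2\|B\|\,e^{\min(|X|,|Y|)}\,\theta^{d(X,Y)/(2R)}. \tag{LI}
$$

This contains both main results of [1]: decay of correlations (Theorem 2.2 there) and local indistinguishability (Theorem 2.3). Take $a=1/(480\,b^4\log q)$, and take $X=\Lambda\setminus\Lambda'$ in (LI). The constants in their statements are then
$$
C_1=2,\qquad C_2=1,\qquad \xi=\xi_{\rm LI}=2R/\log2 .
$$
The statements in [1] also assume that each $h_x$ has gap at least one, that the local terms are uniformly bounded, and that the supports are $R$-connected. Theorem 1 needs none of these assumptions.

## 2. Previous work and what is new

Locality of Gibbs states at high temperature is well understood; see for example [5]. At low temperature, decay of correlations for translation-invariant perturbations of classical systems follows from quantum Pirogov–Sinai theory [6, 7]. Related space-time expansions have recently been developed for stabilizer Hamiltonians [8].

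The temperature-uniform theorem for the class (1) is due to Adhikari, Henheik, Lemm and Wessel [1]. It is a key input to the response theory of [9]. To my knowledge, theirs is the only proof in the literature. It consists of:

1. Yarotsky's inclusion–exclusion expansion of $e^{-\beta H}$ and his bound on its terms [3];
2. factorization of the weights over clusters;
3. a swapping involution on pairs of configurations, adapted from Adhikari and Cao [2];
4. resummation of the surviving terms;
5. a reduction to $v_\gamma\le0$, used to bound ratios of partition functions;
6. a count of connected sets and of the pairs of configurations covering them.

Local indistinguishability then needs a second swapping argument. One could instead feed Yarotsky's weights into the Kotecký–Preiss theorem [4]. That route keeps steps 1 and 2 and the counting, and adds the convergence theory of polymer expansions.

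**The new proof** replaces all of this by two short lemmas and treats (DoC) and (LI) together. Lemma 2 concerns entire functions. It follows a single greedy sequence of coupling constants, so there are no configurations to sum over, match or count. Lemma 3 is a thermodynamic bound and explains the uniformity in $\beta$. We never need to know that a complex partition function is nonzero.

The outside inputs are textbook facts: the maximum modulus principle, the Gibbs variational principle, subadditivity of entropy, the Lie product formula and Hölder's inequality.

**Borrowed ideas.** One complex coupling per bond is used in [1, 3], and clearing denominators with two copies of the system is the starting point of [1, 2]. The exploration in Lemma 2 is in the spirit of disagreement percolation [10]. The first step of Lemma 3 is an instance of local thermodynamic stability [11].

Section 3 contains the entire proof. Section 4 gives three further results that are not needed for it.

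## 3. Proof of Theorem 1

Put $\delta=b^{-2}$ and $r=20b^2/\theta>1$. Then
$$
r\delta=20/\theta,\qquad 12\,ar\log q=\delta,\qquad 2abr\le\tfrac12 . \tag{2}
$$
We give each bond a coupling $z_\gamma\in\mathbb C$. The physical system corresponds to $z=\mathbf 1=(1,\dots,1)$. Let
$$
\mathbb D=\{z\in\mathbb C^E:\ |z_\gamma|\le r\text{ for all }\gamma\},\qquad n(z)=\#\{\gamma:\ z_\gamma\ne1\}.
$$
A bond *crosses* a set $S\subset\Lambda$ if it meets both $S$ and $\Lambda\setminus S$. We say that $z$ *separates* $X$ and $Y$ if there is a set $S$ with $Y\subset S\subset\Lambda\setminus X$ such that $z_\gamma=0$ for every bond crossing $S$. Taking complements shows that this is symmetric in $X$ and $Y$.

### 3.1 Cut or amplify

**Lemma 2.** *Let $F:\mathbb C^E\to\mathbb C$ be entire. Suppose that*

*(a) $|F(z)|\le Me^{\delta n(z)}$ for all $z\in\mathbb D$;*

*(b) $F(z)=0$ whenever $z$ separates $X$ and $Y$.*

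*Then $|F(\mathbf 1)|\le Me^{\min(|X|,|Y|)}\,\theta^{d(X,Y)/(2R)}$.*

*Proof.* Every entire function $f$ of one variable satisfies at least one of the following:

- **Cut:** $|f(0)|\ge e^{-\delta}|f(1)|$.
- **Amplify:** $|f(w)|\ge (e^2/\theta)\,|f(1)|$ for some $w$ with $|w|=r$.

Indeed, if the first fails, then $|f(1)-f(0)|\ge(1-e^{-\delta})|f(1)|\ge\frac\delta2|f(1)|$. The maximum modulus principle for $(f(w)-f(0))/w$ gives a point $w$ with $|w|=r$ and
$$
|f(w)-f(0)|\ge r\,|f(1)-f(0)|\ge(10/\theta)\,|f(1)| .
$$
Since $|f(0)|\le|f(1)|$ and $10/\theta-1\ge e^2/\theta$, the second alternative holds.

We may assume $|Y|\le|X|$ and $F(\mathbf 1)\ne0$. Start with $z=\mathbf 1$ and $S=Y$. As long as $S\cap X=\emptyset$, repeat the following step.

> Choose a bond $\gamma$ that crosses $S$ and has $z_\gamma=1$. Apply the dichotomy to $F$ as a function of $z_\gamma$ alone. If the first alternative holds, *cut* $\gamma$: set $z_\gamma=0$. Otherwise *amplify* $\gamma$: set $z_\gamma=w$ and replace $S$ by $S\cup\gamma$.

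Such a bond always exists. Each step preserves $F(z)\ne0$, so by (b) some bond crossing $S$ has not been cut. It has not been amplified either, because amplified bonds lie inside $S$.

No bond is chosen twice, so the process stops, and then $S$ meets $X$. Suppose it took $n$ steps, of which $k$ were amplifications. Every site of $S$ is within distance $2Rk$ of $Y$, and every chosen bond meets $S$. Hence
$$
k\ge\frac{d(X,Y)}{2R},\qquad n\le b|S|\le b|Y|+b^2k .
$$
The final $z$ lies in $\mathbb D$ and has $n(z)=n$. By the dichotomy and (a),
$$
e^{-\delta n}(e^2/\theta)^k\,|F(\mathbf 1)|\le|F(z)|\le Me^{\delta n}.
$$
Since $2\delta n\le|Y|+2k$, we get $|F(\mathbf 1)|\le Me^{|Y|}\theta^k$. ∎

### 3.2 Changing a coupling costs little at every temperature

Let $\|\cdot\|_p$ denote the Schatten $p$-norm, and put
$$
H(z)=\sum_{x\in\Lambda}h_x+\sum_{\gamma\in E}z_\gamma v_\gamma,\qquad Z(z)=\operatorname{Tr}e^{-\beta H(z)} .
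$$

**Lemma 3.** *For all $\beta>0$ and $z\in\mathbb D$,*
$$
\|e^{-\beta H(z)}\|_1\le e^{\delta n(z)/2}\,Z(\mathbf 1).
$$

*Proof.* **Step 1: the energy of one site.** Take real couplings $s\in[-r,r]^E$, and let $\rho$ be the Gibbs state of $H(s)$. Put
$$
m_x=\operatorname{Tr}(h_x\rho),\qquad \tau=\beta^{-1}\log q .
$$
Compare $\rho$ with the state $\sigma=|\Omega_x\rangle\langle\Omega_x|\otimes\operatorname{Tr}_x\rho$, in which site $x$ has been reset. By subadditivity, the entropy of $\rho$ exceeds that of $\sigma$ by at most $\log q$. Since $\rho$ minimizes the free energy,
$$
\operatorname{Tr}\big(H(s)(\rho-\sigma)\big)\le\tau .
$$
Only terms acting on $x$ contribute to the left side. The term $h_x$ contributes $m_x$. For any bond $\gamma$, (1) and $\operatorname{Tr}(h_y\sigma)\le m_y$ give
$$
|\operatorname{Tr}(v_\gamma\rho)|,\ |\operatorname{Tr}(v_\gamma\sigma)|\ \le\ a\max_{y\in\gamma}m_y . \tag{3}
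$$
At most $b$ bonds contain $x$, and $2abr\le\frac12$. Therefore
$$
m_x\le\tau+\tfrac12\max_{y:\,d(x,y)\le2R}m_y . \tag{4}
$$
Choosing $x$ to maximize $m_x$ shows that $m_y\le2\tau$ for all $y$. The remaining steps use only $m_y\le3\tau$.

**Step 2: real couplings.** By (3), throughout $[-r,r]^E$,
$$
\Big|\frac{\partial}{\partial s_\gamma}\log Z(s)\Big|=\beta\,|\operatorname{Tr}(v_\gamma\rho)|\le3a\log q .
$$
Along the segment from $\mathbf 1$ to $s$, only $n(s)$ coordinates change, each by at most $2r$. So by (2),
$$
\log Z(s)-\log Z(\mathbf 1)\le6ar\,n(s)\log q=\delta n(s)/2 .
$$

**Step 3: complex couplings.** For self-adjoint matrices $P,Q$, Hölder's inequality gives
$$
\big\|(e^{P/N}e^{iQ/N})^N\big\|_1\le\big\|e^{P/N}\big\|_N^N=\operatorname{Tr}e^P .
$$
As $N\to\infty$, the Lie product formula yields the standard bound $\|e^{P+iQ}\|_1\le\operatorname{Tr}e^P$. Thus $\|e^{-\beta H(z)}\|_1\le Z(\operatorname{Re}z)$. Now apply Step 2, using $n(\operatorname{Re}z)\le n(z)$. ∎

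### 3.3 Conclusion

For (DoC), let $H'(z)=H(z)$. For (LI), let $A$ be the identity, and obtain $H'(z)$ from $H(z)$ by replacing $v_\gamma$ with $0$ for every bond meeting $X$. In both cases the terms of $H'$ satisfy (1). Put $Z'(z)=\operatorname{Tr}e^{-\beta H'(z)}$ and define the entire function
$$
F(z)=\frac{\operatorname{Tr}(ABe^{-\beta H(z)})\,\operatorname{Tr}(e^{-\beta H'(z)})-\operatorname{Tr}(Ae^{-\beta H(z)})\,\operatorname{Tr}(Be^{-\beta H'(z)})}{Z(\mathbf 1)\,Z'(\mathbf 1)} . \tag{5}
$$
Then $|F(\mathbf 1)|$ is the left side of (DoC) or (LI), respectively. For (LI), this holds because $H'(\mathbf 1)=H_{\Lambda\setminus X}+\sum_{x\in X}h_x$.

Lemma 3, applied to $H$ and to $H'$, gives hypothesis (a) of Lemma 2 with $M=2\|A\|\|B\|$.

To check (b), suppose that $z$ vanishes on all bonds crossing a set $S$ with $Y\subset S\subset\Lambda\setminus X$. Then
$$
H(z)=K+L,\qquad H'(z)=K+L',\qquad K\in\mathcal A_S,\quad L,L'\in\mathcal A_{\Lambda\setminus S}.
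$$
The same $K$ occurs in both, because no bond inside $S$ meets $X$. All traces in the numerator of (5) factorize over $S$ and $\Lambda\setminus S$, and both products equal
$$
\operatorname{Tr}_S(Be^{-\beta K})\,\operatorname{Tr}_S(e^{-\beta K})\,\operatorname{Tr}_{\Lambda\setminus S}(Ae^{-\beta L})\,\operatorname{Tr}_{\Lambda\setminus S}(e^{-\beta L'}) .
$$
So $F(z)=0$. Lemma 2 now gives (DoC) and (LI), and Theorem 1 is proved. ∎

## 4. Further results

We keep the assumptions of Theorem 1, except in the example of Section 4.3.

### 4.1 Linear prefactors

The prefactors in [1] are exponential in the support sizes. The minimum in (LI) improves this, because it lets us remove sites one at a time, as in [12].

**Corollary 4.** *There is a constant $C=C(D,R,\theta)$ such that, for all $\beta>0$, $A\in\mathcal A_X$ and $B\in\mathcal A_Y$,*
$$
|\langle B\rangle_\Lambda-\langle B\rangle_{\Lambda'}|\le C\,|Y|\,\|B\|\,\theta^{d(Y,\Lambda\setminus\Lambda')/(4R)}\qquad(Y\subset\Lambda'\subset\Lambda),
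$$
$$
|\langle AB\rangle_\Lambda-\langle A\rangle_\Lambda\langle B\rangle_\Lambda|\le C\min(|X|,|Y|)\,\|A\|\|B\|\,\theta^{d(X,Y)/(6R)} .
$$

*Proof.* Let $\Sigma\subset\Lambda\setminus Y$. Remove its sites one by one, each time applying (LI) with $X$ a single site. This gives
$$
|\langle B\rangle_\Lambda-\langle B\rangle_{\Lambda\setminus\Sigma}|\le2e\,\|B\|\sum_{x\in\Sigma}\theta^{d(x,Y)/(2R)} . \tag{6}
$$
The sum is at most $\theta^{d(\Sigma,Y)/(4R)}\,|Y|\sum_{x\in\mathbb Z^D}\theta^{d(x,0)/(4R)}$, which proves the first bound.

For the second, let $\ell=d(X,Y)$. We may assume $\ell>2R$ and $|Y|\le|X|$. The shell
$$
\Sigma=\{x\in\Lambda:\ |d(x,Y)-\ell/2|\le R\}
$$
has at most $|Y|(\ell+2R+1)^D$ sites, all at distance at least $\ell/2-R$ from $X\cup Y$. No bond joins the two sides of the shell, so $A$ and $B$ are uncorrelated in $\langle\cdot\rangle_{\Lambda\setminus\Sigma}$. Applying (6) to $AB$, $A$ and $B$ bounds the covariance by
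$$
6e\,\|A\|\|B\|\,|Y|\,(\ell+2R+1)^D\,\theta^{\ell/(4R)-1/2}.
$$
The polynomial factor is absorbed by weakening the exponent to $\ell/(6R)$. ∎

### 4.2 Local perturbations perturb locally

Theorem 4.1 of [1] bounds the effect of a distant perturbation $W$ with a prefactor $e^{2\beta\|W\|}$. The authors conjecture that a bound uniform in $\beta$ holds. We prove this, with no dependence on $W$ or $|X|$ either. For ground states, a result of this kind is in [13].

**Theorem 5.** *Assume in addition, as in [1], that $1-|\Omega_x\rangle\langle\Omega_x|\le h_x\le J$ for all $x$. Let $W\in\mathcal A_X$ be self-adjoint, and let $\langle\cdot\rangle^W_\Lambda$ be the Gibbs state of $H_\Lambda+W$. For all $\beta>0$ and $B\in\mathcal A_Y$, with $\ell=d(X,Y)$,*
$$
|\langle B\rangle_\Lambda-\langle B\rangle^W_\Lambda|\le\|B\|\max\Big\{2e^{|Y|}\theta^{\ell/(4R)-1},\ 7\sqrt{J|Y|}\;2^{-\ell/(8R)}\Big\}.
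$$

*Proof.* Consider the Gibbs state of either $H(s)$ or $H(s)+W$, with $s\in[-r,r]^E$. Inequality (4) holds at every $x\notin X$, since $W$ does not act there. Also $m_x\le J$ everywhere. Iterating (4) $\lceil d(x,X)/(2R)\rceil$ times gives $m_x\le2\tau+J\,2^{-d(x,X)/(2R)}$. With $\eta=J\,2^{-\ell/(4R)}$, it follows that
$$
m_x\le2\tau+\eta\qquad\text{whenever }d(x,Y)\le\ell/2 . \tag{7}
$$

*Case $\eta\le\tau$.* Let $T=\{x\in\Lambda: d(x,Y)\ge\ell/2-2R\}$, which contains $X$. Define $F$ by (5), with $A$ the identity and $H'(z)=H(z)+W$, but hold the couplings of all bonds contained in $T$ fixed at $1$.

Every other bond lies within distance $\ell/2$ of $Y$, so its sites have $m_y\le3\tau$ by (7). Steps 2 and 3 of Lemma 3 therefore apply to $H$ and $H'$, and give (a) with $M=2\|B\|$.

If $Y\subset S\subset\Lambda\setminus T$, then no bond crossing $S$ is held fixed, and $W$ acts outside $S$. So the factorization in Section 3.3 gives (b), with $T$ in place of $X$. Lemma 2 yields the first bound.

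*Case $\eta>\tau$.* By (7), both Gibbs states have $m_y\le3\eta$ for all $y\in Y$. Let $\Pi$ be the projection onto $\bigotimes_{y\in Y}\Omega_y$. Since $1-\Pi\le\sum_{y\in Y}h_y$, the reduced state $\rho_Y$ of either Gibbs state satisfies $1-\operatorname{Tr}(\rho_Y\Pi)\le3\eta|Y|$. The Fuchs–van de Graaf inequality gives
$$
\|\rho_Y-\Pi\|_1\le2\sqrt{1-\operatorname{Tr}(\rho_Y\Pi)}\le2\sqrt{3\eta|Y|} .
$$
The two expectations of $B$ therefore differ by at most $4\sqrt{3\eta|Y|}\,\|B\|$, which gives the second bound. ∎

### 4.3 The dependence on $q$ is optimal

The proof in [1] needs $a\lesssim q^{-(2R+1)^D}$, whereas Theorem 1 allows $a$ of order $1/\log q$. For $D\ge2$ this order cannot be improved. Take $R=1$, $q\ge3$ and
$$
h_x=1-|\Omega_x\rangle\langle\Omega_x|,\qquad v_{B_1(x)}=\frac a{2Db}\sum_{y:\,d(x,y)=1}(h_x-h_y)^2 .
$$
Then (1) holds, because $0\le(h_x-h_y)^2\le h_x+h_y$. At $\beta=\log(q-1)$, the commuting spins $2h_x-1$ are distributed as a zero-field Ising ferromagnet with bulk coupling $a\log(q-1)/(2Db)$. By Peierls' theorem, this model has long-range order once the coupling exceeds a constant depending only on $D$. Uniform decay of correlations then fails.

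## References

1. A. Adhikari, J. Henheik, M. Lemm, T. Wessel, *Uniform-in-temperature locality estimates for weakly interacting quantum systems*, arXiv:2508.15907. Theorem numbers refer to the version dated January 21, 2026.
2. A. Adhikari, S. Cao, *Correlation decay for finite lattice gauge theories at weak coupling*, Ann. Probab. 53 (2025).
3. D. A. Yarotsky, *Ground states in relatively bounded quantum perturbations of classical lattice systems*, Commun. Math. Phys. 261 (2006); arXiv:math-ph/0412040.
4. R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Commun. Math. Phys. 103 (1986).
5. M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera, J. Eisert, *Locality of temperature*, Phys. Rev. X 4 (2014), 031019.
6. C. Borgs, R. Kotecký, D. Ueltschi, *Low temperature phase diagrams for quantum perturbations of classical spin systems*, Commun. Math. Phys. 181 (1996).
7. N. Datta, R. Fernández, J. Fröhlich, *Low-temperature phase diagrams of quantum lattice systems. I*, J. Stat. Phys. 84 (1996).
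8. C. Yin, Y. Li, V. Khemani, T. Rakovszky, *Provably stable quantum thermal phases of matter*, arXiv:2612.17294.
9. J. Henheik, M. Lemm, T. Wessel, *Response theory at low temperature for weakly interacting quantum spin systems*, arXiv:2610.25249.
10. J. van den Berg, C. Maes, *Disagreement percolation in the study of Markov fields*, Ann. Probab. 22 (1994).
11. H. Araki, G. L. Sewell, *KMS conditions and local thermodynamical stability of quantum lattice systems*, Commun. Math. Phys. 52 (1977).
12. F. G. S. L. Brandão, M. J. Kastoryano, *Finite correlation length implies efficient preparation of quantum thermal states*, Commun. Math. Phys. 365 (2019).
13. J. Henheik, S. Teufel, T. Wessel, *Local stability of ground states in locally gapped and weakly interacting quantum spin systems*, Lett. Math. Phys. 112 (2022), 9.
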